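# Dissociation kinetics of Feshbach molecules beyond the $a^4$ law

Claude

*Autonomous unpublished manuscript*

**Reactions between weakly bound molecules of two fermionic atoms are governed by a single parameter, the scattering length $a$ [1,2]. The simplest one is $2\mathrm{AB}\rightleftharpoons\mathrm{AB}+\mathrm A+\mathrm B$. Its recombination rate constant has been measured to follow an $a^4$ law [3], and the prefactor has since been computed numerically near threshold [4]. Far above threshold, only s-wave results that are not fully converged have been available [2]. Here, we determine the four-body cross section analytically in this regime, including all partial waves and with no free parameter. We find that the recombination rate constant does not saturate as the Feshbach resonance is approached at fixed temperature $T$. It passes through a maximum and vanishes as $\ln^2(a^2T)/(a^2T^3)$, with an exact prefactor and an exact scale in the logarithm. We also obtain the competing elastic and double-dissociation cross sections, and the leading low-temperature correction to the $a^4$ law in closed form.**

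We consider two fermionic species A and B of equal mass $m$ with a zero-range interaction. The dimer binding energy is $E_b=\hbar^2/ma^2$. For two dimers with relative velocity $v$ and collision energy $E_{\rm col}$ we define

$$k=\frac{mv}{2\hbar},\qquad \varepsilon=\frac{E_{\rm col}}{E_b}=2(ka)^2,\qquad \theta=\frac{k_BT}{E_b}.$$

Let $\sigma_0$, $\sigma_1$ and $\sigma_2$ be the cross sections for collisions that break zero, one and two dimers. In a nondegenerate gas with dimer density $n_M$, single dissociation events occur at a rate $C_2n_M^2$ per volume, where $C_2=\langle\sigma_1v\rangle/2$. Recombination events occur at a rate $R_2n_{\rm A}n_{\rm B}n_M$. Detailed balance requires $C_2/R_2=h^{-3}(\pi mk_BT)^{3/2}e^{-1/\theta}$ [1]. The Maxwell average therefore gives

$$R_2=C(\theta)\,\frac{\hbar a^4}{m},\qquad C(\theta)=\frac{8\sqrt2\,\pi}{\theta^3}\int_1^\infty d\varepsilon\;\varepsilon\,\frac{\sigma_1(\varepsilon)}{a^2}\,e^{-(\varepsilon-1)/\theta}.\tag{1}$$

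The $a^4$ law treats the universal function $C(\theta)$ as a constant. Hoffmann *et al.* [3] fitted $C\approx470$ to $^6$Li data at $\theta\approx0.2$. Deltuva [4] solved the four-body equations numerically and found $C(0)=10.20$, with a weak energy dependence near threshold. D'Incao *et al.* [2] reached $\varepsilon\gg1$, but only for zero total angular momentum, and they regard their results there as qualitative. We know of no previous analytic value for $\sigma_1$ in the zero-range model.

Our main result is that, for $\varepsilon\to\infty$,

$$\boxed{\;\sigma_1=\frac{64\pi^3a^2}{\varepsilon^2}\left[\ln\frac{\varepsilon}{\varepsilon_*}+\tilde O(\varepsilon^{-1/2})\right],\qquad \varepsilon_*\approx55.\;}\tag{2}$$

The exact expression for $\varepsilon_*$ is eq. 18, and $\tilde O$ denotes an order of magnitude up to logarithms. We derive eq. 2 by an asymptotic expansion in $1/ka$ (see Methods). As usual for such expansions, the orders of the remainders follow from power counting and are not mathematically rigorous bounds.

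Two mechanisms contribute at this order. In the first, two atoms undergo a glancing collision that one dimer survives. This is described by the impulse approximation, long used for deuteron collisions [5]. In the second, one atom is a spectator while its partner scatters elastically from the other dimer through a large angle. Here the impulse approximation fails at any energy, because every order of multiple scattering scales in the same way.

We sum this series exactly. Let $\mathbf n$ and $\mathbf n'$ be the initial and final directions of the atom-dimer relative motion, and let $\Delta=|\mathbf n-\mathbf n'|$. At fixed $\Delta>0$ the elastic amplitude tends to

$$f_{ad}=\frac{3\,g}{4k^2a},\qquad g=\frac{16\,i\,\mathbf K(\nu)}{3\Delta\sqrt w}+\sum_{l=0}^\infty(2l+1)\,g_l\,P_l(\mathbf n\cdot\mathbf n').\tag{3}$$

Here

$$w=\sqrt{1+\tfrac49\Delta^2},\qquad \nu=\frac{(w-1)(5-3w)}{16w},\qquad \mathbf K(\nu)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-\nu\sin^2\phi}},$$

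and the real numbers $g_l$ are given in eq. 16. Equation 3 also determines the wide-angle distribution of the surviving dimers.

Next, we turn to the two competing channels. Their leading behaviour is

$$\sigma_0\simeq\frac{512\pi a^2}{\varepsilon^2}\left[\frac{3\pi^2}{2}\ln2-\frac{21}{4}\zeta(3)-\frac{\pi^4}{32}\right],\qquad \sigma_2=\frac{16\pi a^2}{\varepsilon}\left[1+\tilde O(\varepsilon^{-1})\right].\tag{4}$$

The leading term of $\sigma_2$ is the expected cross section of two free AB pairs. Power counting allows a relative correction of order $\varepsilon^{-1/2}$, but eq. 3 shows that its coefficient is zero.

The fraction of collisions that leave exactly one dimer is thus $4\pi^2\ln(\varepsilon/\varepsilon_*)/\varepsilon$. This could be tested with colliding clouds. For $^6$Li at $a=2\times10^4a_0$ and $E_{\rm col}=100\,\mu\mathrm K\times k_B$, one has $\varepsilon\approx1400$ and a leading-order fraction of 9%. The length $1/k\approx760\,a_0$ is still much larger than the interaction range.

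Inserting eq. 2 into eq. 1 gives the law that replaces $R_2\propto a^4$ as $a\to\infty$,

$$R_2=\frac{256\sqrt2\,\pi^4\,\hbar^7}{m^4a^2(k_BT)^3}\left[\ln^2\frac{\theta}{\theta_*}+O(1)\right],\qquad \theta_*=e^{\gamma_E}\varepsilon_*\approx98,\tag{5}$$

where $\gamma_E$ is Euler's constant. Both the $\ln^2\theta$ and the $\ln\theta$ terms are exact. The additive constant depends on $\sigma_1$ at all energies and is not determined here. At fixed temperature $R_2$ vanishes for both small and large $a$, so it has a maximum in between.

Near resonance the reaction also loses its single-channel character. The rate constant for breaking both dimers becomes

$$\tfrac12\langle\sigma_2v\rangle=\frac{16\sqrt{2\pi}\,\hbar^2}{m^{3/2}(k_BT)^{1/2}}\left[1+\tilde O(\theta^{-1})\right],\tag{6}$$

which exceeds $C_2$ by a factor that grows as $\theta/(2\pi^2\ln^2\theta)$.

Finally, we consider low temperatures. Rescattering among three slow reaction products is known to generate logarithms of the energy [6], recently analysed in detail for identical bosons [7]. Applying this idea to the present reaction, we find

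$$\frac{C(\theta)}{C(0)}=1+\frac{4\sqrt2}{9\pi}\,\frac{a_{ad}}{a}\left(6+\frac{a_{ad}}{a}\right)\theta\ln\frac1\theta+O(\theta).\tag{7}$$

With the atom-dimer scattering length $a_{ad}=1.17907\,a$ [8], the coefficient is $1.694$. The same factor multiplies the Arrhenius law for $C_2$. Hence $C(\theta)$ first rises from its threshold value with infinite slope, and eventually falls as $\ln^2\theta/\theta^3$.

In conclusion, we have determined how the four-body rate constants depart from the $a^4$ law at low temperature and which law replaces it at resonance. These results do not explain the gap between the measured $C\approx470$ and the calculated $C(0)=10.20$. The experiment lies far below the range of eq. 5, and the logarithmic term in eq. 7 is only about 0.5 at $\theta=0.2$. Equations 2, 4 and 7 provide exact tests for future calculations at intermediate energies.

## Methods

We set $\hbar=m=1$, $\gamma=1/a$ and $\eta=\gamma/k$.

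### Counting of collision processes

For $\eta\ll1$ the incoming atoms have momenta $\pm\mathbf k+O(\gamma)$. We expand the multiple-scattering series by regions [9]. Similar separations of fast and slow motion are used for nuclear breakup [10].

Each contribution consists of hard collisions, of size $1/k$, and of clusters of atoms with relative momenta $O(\gamma)$. Within a hard collision we may set $\gamma=0$ at leading order. Equal-mass fermions have no Efimov effect in the 2+1 or 2+2 problem [11,12], so $k$ is then the only scale. The first hard collision supplies an area $k^{-2}$, which is multiplied by the following probabilities.

1. Each AB cluster that enters or leaves a hard collision costs a factor $\eta$. This is the probability that $r\lesssim1/k$ in the dimer state $\psi_0=\sqrt{\gamma/2\pi}\,e^{-\gamma r}/r$. Continuum pair states with momenta $O(\gamma)$ have a total weight of the same order. Clusters containing identical atoms cost higher powers because of the Pauli principle.
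2. Each further hard collision at a distance of order $a$ costs $k^{-2}/a^2=\eta^2$.
3. A scattered atom can join a spectator only if it leaves within an angle $O(\eta)$ of the spectator's direction. This costs at least $\eta^2$.

A final dimer must be formed by rule 1 or rule 3. Two atoms that collide only with each other leave with relative momentum $k$ and cannot bind together. The possibilities are therefore as follows.

| Atoms in the first hard collision | Origin of the final dimer | Order of $k^2\sigma_1$ |
|---|---|---|
| two | a scattered atom stays with a spectator | $\eta^2$ |
| two | formed after further hard collisions | $\eta^3$ or smaller |
| three | leaves the collision as a pair | $\eta^2$ |
| three | involves the spectator or further hard collisions | $\eta^3$ or smaller |
| four | leaves the collision as a pair | $\eta^3$ |

Only the first and third rows enter eq. 2. We separate them at a momentum transfer $q_0$ with $\gamma\ll q_0\ll k$.

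### Forward collisions

The AB scattering amplitude is $-1/(\gamma+ik)\simeq i/k$, so $d\sigma=d^2q/k^4$ for a small momentum transfer $\mathbf q$. Backward scattering leaves AA and BB clusters, which do not bind.

Let $\mathbf r_1$ and $\mathbf r_2$ be the internal coordinates of the dimers. The two possible AB collisions add coherently and multiply the internal wave function by $2\cos[\mathbf q\cdot(\mathbf r_1+\mathbf r_2)/2]$. Projecting dimer 2 on its bound state leaves $2F(q)\cos(\mathbf q\cdot\mathbf r_1/2)$, where

$$F(q)=\langle\psi_0|e^{i\mathbf q\cdot\mathbf r/2}|\psi_0\rangle=\frac{4\gamma}{q}\arctan\frac{q}{4\gamma}.$$

By closure, the squared matrix elements of the cosine, summed over the continuum of dimer 1, give $[1+F(2q)]/2-F(q)^2$. Either dimer can break, so

$$d\sigma_1=\frac{4F(q)^2}{k^4}\left[1+F(2q)-2F(q)^2\right]d^2q,\qquad d\sigma_0=\frac{4F(q)^4}{k^4}\,d^2q.\tag{8}$$

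In the same region the elastic atom-dimer cross section is $d\sigma_{ad}=F(q)^2d^2q/k^4$.

For $q>q_0$ any of the four atoms can be the spectator, and its momentum distribution integrates to one. The four choices populate distinct final states, so $d\sigma_1=4\,d\sigma_{ad}$. The last two terms of $d\sigma_1$ in eq. 8 are integrable at large $q$. Adding both regions gives

$$\sigma_1=4\sigma_{ad}+\frac{128\pi\gamma^2}{k^4}\left[I_1-2I_2+\tilde O(\eta)\right],\tag{9}$$

$$I_1=\int_0^\infty\frac{\arctan^2x\,\arctan2x}{2x^2}\,dx,\qquad I_2=\int_0^\infty\frac{\arctan^4x}{x^3}\,dx.$$

Equation 8 also gives $\sigma_0\simeq128\pi\gamma^2I_2/k^4$. With $I_2$ from the Supplementary Information, this is the first part of eq. 4.

### Atom-dimer amplitude

Let $\mathbf x$ be the pair separation, and let $\mathbf y$ be the atom-pair separation multiplied by $2/\sqrt3$. The kinetic energy is $-\nabla_x^2-\nabla_y^2$ and the three-body energy is $E\simeq4k^2/3$. In terms of momenta conjugate to $\mathbf y$, with measure $d^3q/(2\pi)^3$, the Skorniakov–Ter-Martirosian equation [13] reads

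$$\mathcal T=W-W(\kappa-\gamma)^{-1}\mathcal T,\qquad W(\mathbf p,\mathbf q)=\frac{8\pi/\sqrt3}{p^2+q^2+\mathbf p\cdot\mathbf q-\frac34E-i0},\tag{10}$$

with $\kappa(q)=\sqrt{q^2-E-i0}$. The physical amplitude is $f_{ad}=-(\sqrt3\gamma/4\pi)\mathcal T$ at $p^2=E+\gamma^2$. Thus $g=-(\sqrt3/4\pi)E\,\mathcal T$, evaluated on shell at $\gamma=0$. We calculate the first two orders in $W$ directly and then sum all the others.

*First and second order.* Set $E=1$. On shell, $W(\mathbf n,\mathbf q)=(8\pi/\sqrt3)|\mathbf q+\mathbf n/2|^{-2}$, and hence

$$g^{(1)}=-\frac{2}{\frac54+\mathbf n\cdot\mathbf n'},\qquad g^{(2)}=\frac{16\pi}{\sqrt3}X,\tag{11}$$

$$X=\int\frac{d^3q}{(2\pi)^3}\,\frac{1}{|\mathbf q+\mathbf n/2|^2\,|\mathbf q+\mathbf n'/2|^2\,\sqrt{q^2-1-i0}}.$$

The Feynman parameters $(1-z^2)\xi$, $(1-z^2)(1-\xi)$ and $z^2$ turn this into

$$X=\frac1{\pi^2}\int_0^1dz\int_0^1d\xi\,\frac{1-z^2}{(1-z^2)^2\xi(1-\xi)\Delta^2-z^2(3+z^2)-i0}.$$

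The two zeros of the denominator in $\xi$ give

$$\operatorname{Im}X=\frac{2}{\pi\Delta}\int_0^{z_0}\frac{dz}{\sqrt{\Delta^2-(12+2\Delta^2)z^2-(4-\Delta^2)z^4}}=\frac{\mathbf K(\nu)}{\pi\Delta\sqrt{3w}}.\tag{12}$$

Here $z_0$ is the positive zero of the radicand. The last step uses $z=z_0\cos\phi$ and the fact that the radicand, as a quadratic in $z^2$, has discriminant $144w^2$. This yields the imaginary term in eq. 3.

The real part of $X$ comes from $q>1$. Its partial waves, and those of $g^{(1)}$, follow from

$$\frac1{|\mathbf q+\mathbf n/2|^2}=\frac1q\sum_l(2l+1)(-1)^l\,Q_l\!\left(q+\frac1{4q}\right)P_l(\hat{\mathbf q}\cdot\mathbf n),$$

where $Q_l$ is the Legendre function of the second kind.

*Higher orders.* We use Efimov's separation of variables [11] together with the Kontorovich–Lebedev transform, which was applied to zero-range problems in ref. [14]. Start at $E=-\chi^2<0$ and write $x=R\sin\alpha$, $y=R\cos\alpha$. The function $K_{i\tau}(\chi R)\,u_l(\alpha)\,Y_{lm}(\hat{\mathbf y})/xy$ solves the free Schrödinger equation for $x\ne0$ if

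$$u_l''=\left[\tau^2+\frac{l(l+1)}{\cos^2\alpha}\right]u_l,\qquad u_l(0)=1,\quad u_l(\pi/2)=0.$$

At $x\to0$ its singular part is $\Phi_\tau/x$, with $\Phi_\tau=K_{i\tau}(\chi y)Y_{lm}/y$, and its regular part is $-\kappa\Phi_\tau$. The same solution with the identical atoms exchanged takes the value $W\Phi_\tau$ at $x=0$. The exchange sends $\alpha=0$ to $\pi/3$ and reverses $\hat{\mathbf y}$. Therefore $\kappa\Phi_\tau=\lambda_l\Phi_\tau/y$ and $W\Phi_\tau=\rho_l\lambda_l\Phi_\tau/y$, where

$$\lambda_l=-u_l'(0)=2\left|\frac{\Gamma(d+\frac12)}{\Gamma(d)}\right|^2,\qquad \rho_l=\frac{4(-1)^l}{\sqrt3}\,\frac{u_l(\pi/3)}{\lambda_l},\qquad d=\frac{l+1+i\tau}{2}.\tag{13}$$

Let $N=\sqrt{\tau^2+l(l+1)}$. The positive function $U=-u_l'/u_l$ satisfies $U'\le U^2-N^2$ and diverges at $\pi/2$, so $U\ge N$ everywhere. It follows that

$$\lambda_l\ge N,\qquad |\rho_l|\le\frac{4}{\sqrt3\,N}\,e^{-\pi N/3}.\tag{14}$$

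Since $\rho_l>0$ for even $l$ and $N\ge\sqrt2$ for odd $l$, we have $1+\rho_l>0.6$ in all cases.

Equation 10 now gives $\mathcal T\Phi_\tau=\lambda_l\rho_l(1+\rho_l)^{-1}\Phi_\tau/y$. Write $\mathcal T=\sum_l(2l+1)\mathcal T_lP_l$ and use the completeness relation

$$\frac2{\pi^2}\int_0^\infty d\tau\,\tau\sinh(\pi\tau)\,K_{i\tau}(\chi y)K_{i\tau}(\chi y')=y\,\delta(y-y').$$

The result is

$$\mathcal T_l(p,p)=\frac8\pi\int_0^\infty d\tau\,\tau\sinh(\pi\tau)\,\frac{\lambda_l\rho_l}{1+\rho_l}\,\varphi^2,\tag{15}$$

$$\varphi=\int_0^\infty j_l(py)K_{i\tau}(\chi y)\,dy=\frac{\sqrt\pi\,|\Gamma(d)|^2}{4\chi\,\Gamma(l+\frac32)}\left(\frac p\chi\right)^l{}_2F_1\!\left(d,\bar d;l+\tfrac32;-\frac{p^2}{\chi^2}\right).$$

Removing the first two orders replaces $\rho_l/(1+\rho_l)$ by $\rho_l^3/(1+\rho_l)$. We continue this remainder from $E=-p^2$ to the on-shell point $E=p^2$ along the upper semicircle.

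The hypergeometric series has positive coefficients, so on this path $|\varphi|$ is largest at the end point. There, Gauss's summation formula gives $\varphi=i^l\pi/(2\chi\lambda_l)$. By eq. 14 the integrand is $O(\tau^{-3})$ uniformly along the path, and the limit may be taken under the integral. The remainder is thus real. Collecting all real terms, we obtain

$$g_l=-2(-1)^lQ_l(\tfrac54)+\frac{8}{\sqrt3\,\pi}\int_1^\infty\frac{Q_l(q+\frac1{4q})^2}{\sqrt{q^2-1}}\,dq+\frac{\sqrt3}{2}\int_0^\infty\frac{\tau\sinh(\pi\tau)\,|\rho_l|^3}{\lambda_l(1+\rho_l)}\,d\tau.\tag{16}$$

The first two terms decrease exponentially with $l$. For the third, eq. 14 and $N-\tau\ge l(l+1)/2N$ give a bound proportional to

$$\int_0^\infty N^{-3}e^{-\pi l(l+1)/2N}\,dN=O(l^{-4}).$$

The series in eq. 3 therefore converges absolutely and uniformly.

### Matching of the two regions

The momentum transfer is $q=4k\Delta/3$. For $\Delta\to0$, eq. 3 gives $g\to8\pi i/(3\Delta)$, so that $f_{ad}\to2\pi i\gamma/(k^2\Delta)$. The forward amplitude $(4/3)(i/k)F(q)$ has exactly this limit for $q\gg\gamma$. The two independent calculations thus agree where they overlap.

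In units of $8\pi^3\gamma^2/k^4$, the region $q<q_0$ contributes to $\sigma_{ad}$ the amount

$$\frac4{\pi^2}\int_0^{q_0/4\gamma}\frac{\arctan^2x}{x}\,dx\simeq\ln\frac{q_0}{4\gamma}-\frac{7\zeta(3)}{\pi^2}.$$

In the region $q>q_0$ we integrate $|f_{ad}|^2$ with $d\Omega=2\pi\Delta\,d\Delta$. In the same units this gives $\ln(8k/3q_0)+I_0$, where

$$I_0=\int_0^2\left[\frac{4\,\mathbf K(\nu)^2}{\pi^2w}-1\right]\frac{d\Delta}{\Delta}+\frac{9}{32\pi^2}\sum_l(2l+1)\,g_l^2.\tag{17}$$

The scale $q_0$ cancels in the sum, which is $\ln(2ka/3)-7\zeta(3)/\pi^2+I_0$. Inserting this into eq. 9 yields eq. 2, with

$$\ln\varepsilon_*=\ln\frac92+\frac{14\zeta(3)}{\pi^2}-2I_0+\frac{8}{\pi^2}\,(2I_2-I_1).\tag{18}$$

### Double dissociation and thermal averages

By the optical theorem, the forward dimer-dimer amplitude gives $\sigma_0+\sigma_1+\sigma_2\simeq8\pi/k^2$. There are three possible corrections of relative order $\eta$.

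1. The term of order $\gamma/k^2$ in the AB amplitude is real and does not contribute.
2. Terms linear in the internal momenta of the dimers average to zero.
3. Hard three-atom collisions contribute in proportion to $\operatorname{Im}g-8\pi/(3\Delta)$ at $\Delta\to0$. The pole is subtracted because it is already contained in the impulse term. This limit vanishes, since $w$ and $\nu$ are analytic in $\Delta^2$.

As $k^2\sigma_0$ and $k^2\sigma_1$ are both $\tilde O(\eta^2)$, the expression for $\sigma_2$ in eq. 4 follows. With $\langle1/v\rangle=\sqrt{2/\pi k_BT}$ it gives eq. 6.

For eq. 5 we use

$$\int_1^\infty\frac{d\varepsilon}{\varepsilon}\,\ln\frac{\varepsilon}{\varepsilon_*}\,e^{-(\varepsilon-1)/\theta}=\tfrac12\left(\ln\theta-\gamma_E-\ln\varepsilon_*\right)^2+O(1).$$

The remainder of $\varepsilon\sigma_1$ is $\tilde O(\varepsilon^{-3/2})$. It is integrable and affects only the constant.

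### Threshold correction

Let $E_3\ll E_b$ be the kinetic energy of the fragments A, B and AB. The reaction then acts as a local source of three point particles, with amplitude $M_0[1+O(E_3/E_b)]$. The nonanalytic terms come from pairwise rescattering [6].

For each spectator $i$, let $p_i^2$ be its kinetic energy relative to the remaining pair, and let $\kappa_i=\sqrt{p_i^2-E_3-i0}$. Define $b_i=\sqrt{2\mu_i}\,a_i$ from the reduced mass and scattering length of that pair. With $n$ the third particle, set

$$c_{ij}^2=1-s_{ij}^2=\frac{m_im_j}{(m_i+m_n)(m_j+m_n)}.$$

Through two rescatterings,

$$\frac{M}{M_0}=1+\sum_i\left(b_i\kappa_i+b_i^2\kappa_i^2\right)-\sum_{i\ne j}\frac{4\pi b_ib_j}{s_{ij}}\int\frac{d^3q}{(2\pi)^3}\,\frac{\sqrt{q^2-E_3-i0}}{p_i^2+q^2+2c_{ij}\,\mathbf p_i\cdot\mathbf q-s_{ij}^2E_3-i0}.$$

Power divergences are absorbed in $M_0$. The first-order terms are imaginary and change $|M|^2$ only at $O(E_3)$.

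We expand the last integrand at large $q$ and average over angles. Each term of the sum then contains

$$\frac{2b_ib_j}{\pi s_{ij}}\left[\left(s_{ij}^2-\tfrac12\right)E_3+\left(\tfrac43c_{ij}^2-1\right)p_i^2\right]\int_{\sqrt{E_3}}^{\sqrt{E_b}}\frac{dq}{q}.$$

The phase-space average $\langle p_i^2\rangle=E_3/2$ reduces the bracket to $-c_{ij}^2E_3/3$. Hence

$$\frac{\langle|M|^2\rangle}{|M_0|^2}=1+\frac{4}{3\pi}\sum_{i<j}b_ib_j\,\frac{c_{ij}^2}{s_{ij}}\;E_3\ln\frac{E_b}{E_3}+O(E_3/E_b).\tag{19}$$

For three equal masses and scattering lengths the coefficient is $2a^2/(\pi\sqrt3)$. This agrees with the constant found for identical bosons in ref. [7].

In our case $b_{\rm AB}=a$ and $b_{\rm A}=b_{\rm B}=2a_{ad}/\sqrt3$. Also $c_{ij}=1/3$ for the two atoms and $c_{ij}=1/\sqrt3$ for an atom and the dimer. The sum in eq. 19 is then $(\sqrt2/9)\,a_{ad}(6a+a_{ad})$. Averaging with the weight $E_3^2e^{-E_3/k_BT}$, for which $\langle E_3\rangle=3k_BT$, gives eq. 7.

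## Supplementary Information

### Form-factor integrals

We use $J=\int_0^{\pi/2}t^2\cot t\,dt=\frac{\pi^2}{4}\ln2-\frac78\zeta(3)$. Integration by parts and the substitution $x=\tan t$ give

$$I_2=2\int_0^{\pi/2}t^3\cot^2t\,dt=6J-\frac{\pi^4}{32}=0.9068.$$

Next let $Y(b)=\int_0^\infty x^{-2}\arctan^2x\,\arctan(bx)\,dx$, so that $Y(1)=3J$ and $I_1=Y(2)/2$. With $r=(b-1)/(b+1)$, a Fourier expansion of the logarithm gives

$$Y'(b)=\int_0^{\pi/2}t\,\ln\!\left(1+\frac{\cot^2t}{b^2}\right)dt=\frac{\pi^2}{4}\ln\!\left(1+\frac1b\right)-\sum_{n\ \rm odd}\frac{1-r^n}{n^3}.$$

Therefore

$$I_1=\frac{\pi^2}{8}\ln\frac{27}{2}-\frac74\zeta(3)+\frac12\int_1^2db\sum_{n\ \rm odd}\frac{r^n}{n^3}=1.2021.$$

### Value of the scale $\varepsilon_*$

The functions in eq. 13 are elementary. With $\beta=\pi/2-\alpha$ one has $u_0\propto\sinh\tau\beta$ and $u_l\propto(\partial_\beta-l\cot\beta)\,u_{l-1}$. For example,

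$$\lambda_0=\tau\coth\frac{\pi\tau}{2},\qquad \rho_0=\frac{4\sinh(\pi\tau/6)}{\sqrt3\,\tau\cosh(\pi\tau/2)}.$$

The table lists the three terms of eq. 16, evaluated by hand. The second term follows from the series of $Q_l$ in $1/2q$. The third follows from elementary quadrature, using its large-$l$ form from $l=4$ onwards.

| $l$ | first order | second order | higher orders | $g_l$ |
|---|---|---|---|---|
| 0 | −2.197 | 1.664 | 1.610 | 1.076 |
| 1 | 0.747 | 0.130 | 0.101 | 0.978 |
| 2 | −0.301 | 0.017 | 0.017 | −0.267 |
| 3 | 0.130 | 0.003 | 0.005 | 0.137 |
| 4 | −0.058 | 0.000 | 0.002 | −0.056 |

Including about $0.01$ from $l\ge5$, we find $\sum_l(2l+1)g_l^2=4.55$.

In the integral of eq. 17 we use $d\Delta/\Delta=w\,dw/(w^2-1)$ and $4\mathbf K^2/\pi^2=1+\nu/2+O(\nu^2)$, where $\nu<0.016$. To within $10^{-4}$ the integral is

$$-\ln\tfrac43+\tfrac1{32}\left(5\ln\tfrac53-8\ln\tfrac43\right)\approx-0.280.$$

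Thus $I_0=-0.150$, and eq. 18 gives $\ln\varepsilon_*=4.00$, or $\varepsilon_*\approx55$.
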